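# Identification of Production Functions with Unobserved Heterogeneity from Two Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how long a panel must be to identify production functions when firms belong to finitely many latent types. Kasahara, Schrimpf and Suzuki (2023) use four periods and a rank condition. We show that two periods suffice, without a rank condition or prior knowledge of the number of types, and that one period never does. The result holds when technologies and productivity laws are real analytic, with no parametric restriction on the shocks. Distinct technologies can escape it in only one way: they have constant materials elasticities and share a value-added function. For $J$ such time-invariant technologies, $2J-1$ periods suffice and $2J-2$ may not. Without analyticity, two periods suffice under a primitive condition on input elasticities, while no panel length suffices for all smooth technologies.

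## 1 Introduction

Measures of productivity, markups and misallocation rest on an estimated production function. The usual methods give all firms in an industry one technology, up to a Hicks-neutral term (Olley and Pakes, 1996; Levinsohn and Petrin, 2003; Ackerberg et al., 2015; Gandhi et al., 2020). Kasahara, Schrimpf and Suzuki (2023, hereafter KSS) allow each of $J$ latent types its own nonparametric technology and productivity process. Their Proposition 4 identifies this model from $T\ge4$ periods under a rank and eigenvalue condition on the type-specific transition densities (their Assumption 7). It recovers technologies from the second period onward and productivity laws from the third.

This paper shows that two periods are enough and that the rank condition can be removed. With real-analytic primitives, the distribution of technologies across firms is identified up to Hicks-neutral constants and one explicit ambiguity. The ambiguity concerns the technologies $M^{\beta}Q(K,L)^{1-\beta}$ with a common $Q$ and different $\beta$, which we call *twins*. If the types have non-proportional technologies and no two are twins, the whole structure is identified from $T=2$. This includes the number of types and the first-period technology (Proposition 3).

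The strongest statement one could hope for is that distinct technologies alone give identification from two periods. We show that it is false, and locate the failure. For $J$ time-invariant twins, the sharp panel length is $2J-1$ (Proposition 4). For technologies that are only infinitely differentiable, no length is enough, although two periods suffice if no two types have proportional elasticities on a set of positive measure (Proposition 5).

Our starting point is the share equation of Gandhi et al. (2020), in the form that KSS give it for two flexible inputs. Other work obtains heterogeneous elasticities from functional forms (Li and Sasaki, 2017; Doraszelski and Jaumandreu, 2018). Utamaru (2026) works from a single cross-section, in a different model with three conditionally independent input demands.

KSS separate the types by treating the data as a mixture of Markov chains, following Kasahara and Shimotsu (2009), Hu and Shum (2012) and Higgins and Jochmans (2023). Ahn and Kasahara (2026) also use at least four periods in this approach. We use instead the independence of the structural shocks, which makes the data a mixture of regressions. The closest statistical work is Kitamura and Laage (2018), who identify mixtures of non-parallel regressions through Fourier and Laplace transforms and allow covariate-dependent weights. Hunter and Young (2012) and Ma et al. (2018) treat linear regressions. Our Lemma 2 builds on these ideas. It does not settle the problem, because the share regressions of different technologies can be parallel, and because productivity is a different nonlinear function of the inputs for each type. We handle this with the elimination method of Abel (1823) for functional equations.

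The aim of proving linear independence goes back to Yakowitz and Spragins (1968). The number $2J-1$ is familiar from mixtures of repeated measurements (Teicher, 1963; Vandermeulen and Scott, 2019). What is new here is that twins are the only analytic technologies for which that difficulty arises.

Section 2 illustrates the argument and Section 3 states the model. Section 4 gives the identification results, Section 5 shows their limits, and Section 6 concludes. Proofs are in the Appendix.

## 2 An illustration with Cobb-Douglas technology

Let $Y_t=e^{\omega_t+\epsilon_t}K_t^{\beta_k}M_t^{\beta_m}L_t^{\beta_\ell}$ and $\omega_2=\rho\omega_1+\eta_2$ with $\rho\neq0$. Write logarithms in lower case and put $(\alpha_k,\alpha_\ell):=(\beta_k,\beta_\ell)/(1-\beta_m)$. The first-order condition for materials gives

$$
m_2-\alpha_kk_2-\alpha_\ell\ell_2=\text{const}+\rho\,(m_1-\alpha_kk_1-\alpha_\ell\ell_1)+\eta_2/(1-\beta_m).
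$$

The ratio $m_2-\ell_2$ moves only with the wage. The equation can therefore be read as a regression of $m_2$ on $k_2$, $m_2-\ell_2$ and the first-period inputs, with an independent error. Its slopes determine $(\alpha_k,\alpha_\ell,\rho)$. The remaining parameter $\beta_m$ is read from the intercept of the log materials share.

In a mixture of regressions with unknown error distributions, different slopes separate the components, but different intercepts need not. Two periods should thus suffice unless two types share $(\alpha_k,\alpha_\ell,\rho)$. This does not occur at the point estimates of KSS. Their three technologies have $\alpha_\ell=0.37,\ 0.33,\ 0.31$ in concrete products and $\alpha_\ell=0.57,\ 0.29,\ 0.42$ in electric audio equipment.

## 3 The Model

We observe the joint distribution of output, the wage bill, capital, materials and the number of workers, $(Y_t,B_t,K_t,M_t,L_t)_{t=1}^T$. For a firm of type $j$,

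$$
Y_t=e^{\omega_t+\epsilon_t}F_t^j(K_t,M_t,L_t),\qquad B_t=e^{\psi_t^j+v_t+\zeta_t}P_{L,t}L_t,\qquad \omega_t=h_t^j(\omega_{t-1})+\eta_t .
$$

Here $\psi_t^j$ is labor quality. We write technology as a function of observed labor, so $F_t^j$ absorbs the effect of $\psi_t^j$ on output. Let $\boldsymbol x_t:=(k_t,m_t,\ell_t)\in\mathbb R^3$ be the log inputs, and let $E^j$ denote expectation given type $j$.

**Assumption 1.** There are $J<\infty$ types, with probabilities $\pi^j>0$. Firms know their type. The econometrician does not know $J$.

**Assumption 2.** The following hold conditional on type.

(a) $(k_1,\omega_1)$ has a density. For $t\ge2$, the density of $k_t$ given the past depends only on $(k_{t-1},\omega_{t-1})$.

(b) $\eta_t$ (for $t\geq 2$), $v_t$ and the pair $(\epsilon_t,\zeta_t)$ are mutually independent, and jointly independent of $k_t$, $\omega_1$ and all variables dated before $t$.

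(c) The densities in (a), and those of $\eta_t$ and $v_t$, are continuous and everywhere positive.

(d) $\omega_t,\eta_t,v_t,\epsilon_t,\zeta_t$ have mean zero, and $E^j[e^{\epsilon_t}]$ and $E^j[e^{\zeta_t}]$ are finite.

(e) $h_t^j$ is continuous and not constant.

**Assumption 3.** $F_t^j>0$ is twice continuously differentiable on $\mathbb R^3_{++}$, with positive marginal products and a negative definite Hessian in $(M,L)$. The firm chooses $(M_t,L_t)$ to maximize expected profit, knowing $(K_t,\omega_t,v_t)$ but not $(\epsilon_t,\zeta_t)$. An interior maximum exists for every $(K_t,\omega_t,v_t)$.

**Assumption 4.** Firms take the common prices $(P_{Y,t},P_{M,t},P_{L,t})$ as given. The econometrician knows $P_{Y,t}$ and $P_{M,t}$. Labor quality is normalized by $\sum_j\pi^je^{\psi_t^j}=1$.

**Assumption 5.** The functions $F_t^j$ and $h_t^j$ are real analytic.

Assumptions 1–4 are the model of KSS, with its independence and support conditions written out. We add second derivatives, continuity and Assumption 2(e). Without the last, two periods would say nothing about the role of capital in $F_1^j$. Assumption 5 covers Cobb-Douglas and CES technologies and infinite-dimensional families around them. It places no restriction on the shock distributions or the investment rule.

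Drop the indices for a moment. Let $f:=\ln F$, viewed as a function of $\boldsymbol x$, so that $f_m$ and $f_\ell$ are output elasticities. Define

$$
\boldsymbol\mu:=\big(-\ln f_m,\ \ln(f_\ell/f_m)\big),\qquad \Omega:=-\ln F_M=m-f-\ln f_m,\qquad V:=\ln\frac{F_L}{F_M}=m-\ell+\ln\frac{f_\ell}{f_m}.
$$

By Assumption 3, for each $k$ the map $(m,\ell)\mapsto(\Omega,V)$ is a diffeomorphism of $\mathbb R^2$ with negative Jacobian, and $\Omega_m>0$. Put

$$
\boldsymbol u_t:=\Big(\ln\frac{P_{Y,t}Y_t}{P_{M,t}M_t},\ \ln\frac{B_t}{P_{M,t}M_t}\Big).
$$

The first-order conditions become

$$
\begin{aligned}
\boldsymbol u_t&=\boldsymbol\mu_t^j(\boldsymbol x_t)+\boldsymbol r_t,\qquad \boldsymbol r_t:=\big(\epsilon_t-\ln E^j[e^{\epsilon_t}],\ \zeta_t-\ln E^j[e^{\zeta_t}]\big),\\
\omega_t&=\Omega_t^j(\boldsymbol x_t)+\ln(P_{M,t}/P_{Y,t})-\ln E^j[e^{\epsilon_t}],\\
v_t&=V_t^j(\boldsymbol x_t)+\ln(P_{M,t}/P_{L,t})-\psi_t^j-\ln E^j[e^{\zeta_t}].
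\end{aligned}\tag{1}
$$

Given the type, $\boldsymbol r_1,\dots,\boldsymbol r_T$ and the input history are mutually independent, and the input history has a continuous positive density $p^j$.

## 4 Nonparametric identification

Let $G^j$ be the distribution of $(\boldsymbol u_t,\boldsymbol x_t)_{t=1}^T$ for type $j$. The data reveal $\sum_j\pi^jG^j$. The *structure* $\boldsymbol\theta$ consists of $J$, the $\pi^j$, the wages $P_{L,t}$, all $F_t^j$, $h_t^j$ and $\psi_t^j$, and all the distributions in Assumption 2.

A type can always be split into copies of itself. We therefore call $\boldsymbol\theta$ *identified* if every structure with at most $J$ types that satisfies the maintained assumptions and generates the same data is a relabeling of $\boldsymbol\theta$. In that case $J$ is recovered as the smallest number of types that fits the data.

We begin with the step that remains once the types have been separated.

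**Proposition 1.** *Suppose that Assumptions 1–4 hold. If $T\ge2$, then $\{\pi^j,G^j\}_{j=1}^J$ determines $\boldsymbol\theta$. If $T=1$, then $\boldsymbol\theta$ is not identified, even when $J=1$ and Assumption 5 holds.*

Call two functions *parallel* if their difference is constant. Call two technologies *twins* if

$$
F=M^{\beta}Q(K,L)^{1-\beta}\quad\text{and}\quad \tilde F=c\,M^{\tilde\beta}Q(K,L)^{1-\tilde\beta}
$$

for some function $Q$ and constants $c>0$ and $\beta\ne\tilde\beta$ in $(0,1)$. For both, revenue net of optimally chosen materials is proportional to $Q$. Two technologies are *similar* if they are proportional or twins.

Similar technologies have parallel $\boldsymbol\mu$. The productivity levels that they infer from a given input bundle are related by an increasing affine map. We call types $j$ and $j'$ *equivalent* if both of the following hold:

1. their technologies are similar in periods $T-1$ and $T$, with affine maps $a_{T-1}$ and $a_T$ from $j$ to $j'$;
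2. $h_T^{j'}\circ a_{T-1}$ and $a_T\circ h_T^j$ are parallel.

The second condition says that the productivity laws agree after a change of units.

**Proposition 2.** *Let $T\ge2$, and let $G^1,\dots,G^n$ come from types that satisfy Assumptions 2, 3 and 5. If $\sum_jc_jG^j=0$ for real numbers $c_j$, then $\sum_{j\in C}c_jG^j=0$ for every equivalence class $C$. The same holds for each maximal set of equivalent types whose $\boldsymbol\mu_t^j$ are parallel in every period.*

Our main result follows. For $T=2$, the last two periods are the whole panel.

**Proposition 3.** *Suppose that Assumptions 1–5 hold and $T\ge2$.*

*(a) All structures that generate the data, with any finite number of types, give each equivalence class the same probability and the same conditional distribution of the data.*

*(b) If no $F_{T-1}^j$ or $F_T^j$ has a constant materials elasticity, all these structures give the same distribution of $(F_{T-1},F_T)$ across firms, each function being taken up to a multiplicative constant.*

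*(c) If no two types are equivalent, then $\boldsymbol\theta$ is identified.*

**Remark 1.** Parts (a) and (b) impose no condition on how the types differ. Part (c) asks only that each pair of types have dissimilar technologies in one of the two periods, or different productivity laws. By Proposition 1, the length $T=2$ cannot be reduced.

**Remark 2.** Our hypotheses do not contain those of KSS. Their four-period argument needs no analyticity, and it can separate equivalent types, such as two that differ only in their investment rule. Proposition 3 recovers the combined weight of such types and their common technology.

**Example 1 (Random coefficients).** Two Cobb-Douglas technologies are similar exactly when they share $(\alpha_k,\alpha_\ell)$. With time-invariant elasticities and $h_t^j(\omega)=\rho^j\omega$, $\rho^j\ne0$, the model is identified from two periods whenever the vectors $(\alpha_k^j,\alpha_\ell^j,\rho^j)$ are distinct. The shocks need not be Gaussian, and their distributions may be the same for all types.

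## 5 Limits to identification

The exception for twins cannot be removed.

**Proposition 4.** *(a) Suppose that Assumptions 1–5 hold, that $F_t^j=c_t^jF^j$ for constants $c_t^j$, and that no two $F^j$ are proportional. Let $J^*$ be the size of the largest set of mutually similar $F^j$. If $T\ge\max\{2,\,2J^*-1\}$, then $\boldsymbol\theta$ is identified.*

*(b) For every $J\ge2$ and $T\le2J-2$, two structures with $J$ types each satisfy Assumptions 1–5 and generate the same data, although their technologies are time-invariant and Cobb-Douglas with $2J$ different materials elasticities.*

**Remark 3.** With three types, part (b) applies at $T=4$. So the rank condition of KSS could not simply have been deleted from their theorem.

Some substitute for analyticity is also needed, and a condition on elasticities provides one.

**Proposition 5.** *Maintain only Assumptions 1–4, and let $T\ge2$.*

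*(a) Suppose that, for every $t$ and $j\ne j'$, the pair of elasticity ratios $(f^j_{m,t}/f^{j'}_{m,t},\ f^j_{\ell,t}/f^{j'}_{\ell,t})$ takes each value only on a Lebesgue-null set of inputs. Then $\boldsymbol\theta$ is identified.*

*(b) There are two structures with $2^T$ types each that generate the same data, although their $2^{T+1}$ technologies are time-invariant, infinitely differentiable and pairwise dissimilar.*

The condition in (a) is imposed on the true structure only.

## 6 Conclusion

Two periods identify heterogeneous analytic production functions without a rank condition, and one period does not. The only distinct technologies that may need a longer panel are twins, and for time-invariant twins we have found the exact length required. We have not studied estimation. Since identification can fail for twins, inference for types that are nearly twins is a natural next question.

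## A Appendix

### A.1 Proof of Proposition 1

Apart from the treatment of the first period, the argument is that of Gandhi et al. (2020) and KSS. Fix a type and take two candidates for it that generate the same $G^j$.

By (1), $E^j[\exp(\boldsymbol u_t)\mid\boldsymbol x_t]=\exp(\boldsymbol\mu_t(\boldsymbol x_t))$ in each component. The candidates thus share $\boldsymbol\mu_t$ and $\boldsymbol r_t$. They then share $(\epsilon_t,\zeta_t)=\boldsymbol r_t-E^j[\boldsymbol r_t]$ and $v_t=V_t-E^j[V_t]$. Since the elasticities agree, $\tilde f_t=f_t-\phi_t(k)$ and $\tilde\omega_t=\omega_t+\phi_t(k_t)$ for some continuous $\phi_t$.

For $t\ge2$, take expectations given $(\boldsymbol x_{t-1},k_t)$. By continuity and full support,

$$
h_t(\omega)+\phi_t(k')=\tilde h_t\big(\omega+\phi_{t-1}(k)\big)\quad\text{for all }\omega,k,k'.
$$

Hence $\phi_t$ is constant for $t\ge2$. If $\phi_1$ were not constant, $\tilde h_2$ would have an interval of periods and would be constant, contrary to Assumption 2(e). As productivity has mean zero, every $\phi_t$ vanishes.

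This determines $F_t$ and $\omega_t$, and with them $h_t$ and the remaining distributions. Finally, $E^j[\ln(B_t/L_t)]=\ln P_{L,t}+\psi_t^j$, and Assumption 4 separates the two terms.

For $T=1$, take a bounded nonconstant analytic $\phi$ with $E^j[\phi(k_1)]=0$. Replacing $(F_1,\omega_1)$ by $(e^{-\phi(k)}F_1,\ \omega_1+\phi(k_1))$ leaves the data unchanged. ∎

### A.2 Auxiliary lemmas

Call two functions *separated* if their difference takes each value only on a null set. Two analytic functions on a connected open set are either parallel or separated.

Let $\mathcal R$ be the commutative ring of finitely supported signed measures on a Euclidean space under convolution, and let $\delta_y$ be the unit mass at $y$. A nonzero element of $\mathcal R$ has a nonzero analytic Fourier transform, which is therefore nonzero on a dense set. This has two consequences. First, $\mathcal R$ has no zero divisors. Second, $\Delta*\nu=0$ implies $\nu=0$ whenever $0\ne\Delta\in\mathcal R$ and $\nu$ is a finite signed measure.

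**Lemma 1.** *Let $O$ be a Borel set of positive measure, and let $\mu^1,\dots,\mu^n$ be pairwise separated vector-valued Borel functions on $O$. For each $c$, let $w_1^c,\dots,w_{n_c}^c$ be real Borel functions, linearly independent modulo null sets. Put $N:=\sum_cn_c\ge1$. Let $\Delta\in\mathcal R$ be the determinant of the $N\times N$ matrix with entry $w_s^c(\xi_i)\,\delta_{\mu^c(\xi_i)}$ in row $i$ and column $(c,s)$. Then $\Delta\ne0$ for all $(\xi_1,\dots,\xi_N)$ in a set of positive measure.*

*Proof.* Expanding by blocks of columns gives

$$
\Delta=\sum_\sigma\pm\Big(\prod_c\det\big[w_s^c(\xi_i)\big]_{i\in\sigma^{-1}(c),\,s\le n_c}\Big)\,\delta_{\sum_i\mu^{\sigma(i)}(\xi_i)},
$$

where $\sigma$ runs over the maps that assign $n_c$ rows to each $c$. Two different maps disagree at some row $i$. With the other points fixed, their atoms coincide only for $\xi_i$ in a null set. By Fubini's theorem, all atoms are distinct for almost every $(\xi_1,\dots,\xi_N)$.

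Fix one $\sigma$. The determinants in its coefficient involve disjoint sets of variables. Each is nonzero on a set of positive measure, by induction on its size: expansion along the last row gives a nontrivial combination of the $w_s^c$. So the coefficient is nonzero on a set of positive measure. ∎

**Lemma 2.** *Let any two of the Borel functions $\mu^j$ be parallel or separated on $O$. Let the $w^j$ be real Borel functions and the $\nu^j$ finite signed measures. If $\sum_jw^j(\xi)\,\delta_{\mu^j(\xi)}*\nu^j=0$ for almost every $\xi\in O$, then the same holds for the sum over each class of parallel $\mu^j$.*

*Proof.* In each class $c$, choose a representative $\mu^c$, absorb the constants into the $\nu^j$, and expand the $w^j$ in a basis modulo null sets. The relation becomes $\sum_{c,s}w_s^c(\xi)\,\delta_{\mu^c(\xi)}*\nu_s^c=0$ almost everywhere. By Lemma 1, we can choose $N$ points at which it holds and $\Delta\ne0$. Multiplying the resulting system by the adjugate matrix gives $\Delta*\nu_s^c=0$. Hence every $\nu_s^c$ is zero. ∎

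Given finitely many finite families of continuous functions, call an open ball *stable* if the span of each family has the same dimension on every smaller ball inside it. Every nonempty open set contains a stable ball: take one that minimizes the sum of the dimensions. A basis on a stable ball stays linearly independent on every ball inside it.

**Lemma 3.** *Let $\Phi(\xi,y)=\sum_jw^j(\xi)\,g^j(y-H^j(\xi))$ be a finite sum on $\mathbb R^p\times\mathbb R$, with $w^j$ continuous, $g^j$ continuous and integrable, and $H^j$ analytic and nonconstant. Suppose that every open interval contains an open interval on which the functions $\Phi(\xi,\cdot)$, $\xi\in\mathbb R^p$, span a finite-dimensional space. Then $\Phi\equiv0$.*

*Proof.* Say that $g$ is *annihilated at $y$* if there is $\rho>0$ with the following property. For every $\tau>0$, some nonzero $\Delta\in\mathcal R$ supported in $[-\tau,\tau]$ satisfies $\Delta*g=0$ on $(y-\rho,y+\rho)$.

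*Step 1. A continuous integrable $g$ that is annihilated at every point is zero.*

Choose $\Delta_0\ne0$ such that $g_0:=\Delta_0*g$ vanishes on an open interval. The function $g_0$ is a finite combination of translates of $g$. Convolving the measures that annihilate these translates shows that $g_0$ is also annihilated at every point.

Let $(y_-,y_+)$ be a maximal open interval on which $g_0=0$, and suppose that $y_+<\infty$. Take $\rho$ for $g_0$ at $y_+$, and take $\tau$ with $2\tau<\min\{\rho,\,y_+-y_-\}$. Write the corresponding measure as $\sum_ib_i\delta_{s_i}$ with $s_1<s_2<\cdots$ and $b_1\ne0$. For $y$ near $y_+$,

$$
b_1g_0(y)=-\sum_{i\ge2}b_i\,g_0\big(y-(s_i-s_1)\big).
$$

For $y$ equal to or slightly above $y_+$, all arguments on the right lie in $(y_-,y_+)$. So $g_0$ vanishes beyond $y_+$, a contradiction. Likewise $y_-=-\infty$. Thus $\Delta_0*g=0$ on $\mathbb R$, and $g=0$.

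*Step 2.* Group the $H^j$ into parallel classes. Let $O$ be a ball that is stable for the families of weights in these classes. On $O$, expand the weights in bases:

$$
\Phi(\xi,y)=\sum_{c\geq1}\sum_s w_s^c(\xi)\,g_s^c\big(y-H^c(\xi)\big).
$$

Fix one pair $(c^*,s^*)$ and a point $y^*$. The intervals in the hypothesis have a dense union, and $H^{c^*}(O)$ is a nondegenerate interval. So for some $\xi_0\in O$, the point $y_0:=y^*+H^{c^*}(\xi_0)$ lies in one of them. Let $I=(y_0-2\rho,y_0+2\rho)$ be contained in that interval, and let $d<\infty$ be the dimension of the span on $I$.

Given $\tau>0$, take a ball $O'\subset O$ around $\xi_0$ on which every $\mu^c:=H^c-H^c(\xi_0)$ is smaller than $\tau$ in absolute value. On $O'\times I$ we can write $\Phi=-\sum_sw_s^0(\xi)\,\bar g_s^0(y)$, with at most $d$ continuous weights that are linearly independent on $O'$. Extend the $\bar g_s^0$ by zero outside $I$. Put $\mu^0:=0$, and $\bar g_s^c:=g_s^c(\cdot-H^c(\xi_0))$ for $c\ge1$. Then

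$$
\sum_{c\ge0}\sum_sw_s^c(\xi)\,\delta_{\mu^c(\xi)}*\bar g_s^c=0\quad\text{on }I,\ \text{for all }\xi\in O'.
$$

The $\mu^c$, including $\mu^0$, are pairwise separated. Lemma 1 gives points of $O'$ with $\Delta\ne0$. Both $\Delta$ and the entries of the adjugate matrix are supported in $[-N\tau,N\tau]$, and $N$ is bounded independently of $\tau$. When $N\tau<\rho$, multiplying by the adjugate gives $\Delta*\bar g_{s^*}^{c^*}=0$ on $(y_0-\rho,y_0+\rho)$.

So $g_{s^*}^{c^*}$ is annihilated at the arbitrary point $y^*$, and it is zero by Step 1. Hence $\Phi=0$ on $O\times\mathbb R$. Stable balls have a dense union, so $\Phi\equiv0$. ∎

**Lemma 4.** *Let $\omega^1,\dots,\omega^n$ be analytic functions of $(v,z)\in\mathbb R^2$. Suppose that each $\omega^a(v,\cdot)$ is an increasing diffeomorphism of $\mathbb R$, and that no Jacobian $\partial(\omega^a,\omega^b)/\partial(v,z)$ with $a\ne b$ vanishes identically. For disjoint finite index sets $A_a$, let*

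$$
\Phi^a(\xi,v,y):=\sum_{j\in A_a}\gamma^j(v)\,w^j(\xi)\,g^j\big(y-H^j(\xi)\big),
$$

*with $\gamma^j$ continuous and $w^j,g^j,H^j$ as in Lemma 3. If*

$$
\sum_a\Phi^a\big(\xi,v,\omega^a(v,z)\big)\,\partial_z\omega^a(v,z)=0\quad\text{for all }\xi,v,z,\tag{2}
$$

*then every $\Phi^a$ is identically zero.*

*Proof. Step 1. Reduction to smooth $\gamma^j$.* Let $z^a(v,\cdot)$ be the inverse of $\omega^a(v,\cdot)$. For each $\xi$ and each $\chi\in C_c^\infty(\mathbb R)$, form the row vector whose entry for $j\in A_a$ is

$$
w^j(\xi)\int g^j\big(y-H^j(\xi)\big)\,\chi\big(z^a(v,y)\big)\,dy .
$$

These rows are smooth in $v$. Equation (2) holds at $v$ exactly when they are all orthogonal to $\boldsymbol\gamma(v):=(\gamma^j(v))_j$.

In any open interval, choose a point at which the span of the rows has the largest dimension. Rows that form a basis there remain a basis nearby. On a subinterval, their common null space therefore has a basis that is smooth in $v$. At each $v$, the vector $\boldsymbol\gamma(v)$ is a combination of this basis, and $\Phi^a$ is linear in $\boldsymbol\gamma(v)$. It thus suffices to prove $\Phi^a=0$ on an open $v$-interval on which $\boldsymbol\gamma$ is smooth and (2) holds. Continuity extends the conclusion from a dense set to all $v$.

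*Step 2. Elimination.* Fix $a$, and take a subinterval $U$ that is stable for $\{\gamma^j\}_{j\in A_a}$, with basis $\gamma_1,\dots,\gamma_d$. On $U$ we have $\Phi^a=\sum_s\gamma_s(v)\Phi_s(\xi,y)$, where each $\Phi_s$ has the form in Lemma 3. Use $(v,y)$, with $y=\omega^a$, as coordinates. After division by $\partial_z\omega^a$, (2) says that $\Phi^a$ plus finitely many terms

$$
\vartheta(v,y)\,\Psi\big(\xi,\omega^b(v,y)\big),\qquad b\ne a,\tag{3}
$$

equals zero. Here $\vartheta$ is smooth and does not depend on $\xi$.

Let $I$ be any open interval. By analyticity, $U\times I$ contains an open rectangle on which $\partial_v\omega^b\ne0$ for all $b\ne a$. There the operator $D_b:=\partial_y-(\partial_y\omega^b/\partial_v\omega^b)\,\partial_v$ annihilates every function of $\omega^b$. Derivatives are taken in the sense of distributions, and from now on $\Psi(\xi,\cdot)$ may be a distribution.

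Pick a term (3). If $\vartheta$ vanishes on the rectangle, discard the term. Otherwise shrink the rectangle until $\vartheta\ne0$, and apply $D_b-(D_b\vartheta)/\vartheta$ to the equation. This has three effects:

- it removes the chosen term;
- it turns each other term with index $b$ into one term with index $b$;
- it turns each term with an index $b'\ne b$ into at most two terms with index $b'$.

Treating the indices one after another removes all terms (3) in a finite number $q$ of such operations. Neither the operators nor the final rectangle $U'\times I'$ depend on $\xi$.

Each operator has $\partial_y$-coefficient one. What remains is therefore

$$
\sum_s\gamma_s(v)\,\partial_y^q\Phi_s+\sum_s\sum_{i<q}b_{s,i}(v,y)\,\partial_y^i\Phi_s=0\quad\text{on }U'\times I',
$$

with smooth $b_{s,i}$. The $\gamma_s$ are linearly independent on $U'$, so we can integrate against $d$ test functions of $v$ that are dual to them. This gives a linear system of ordinary differential equations for $(\Phi_1,\dots,\Phi_d)(\xi,\cdot)$ on $I'$. Its leading coefficient is the identity matrix, and its other coefficients are smooth and free of $\xi$.

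The distributional solutions of such a system are classical (Hörmander, 1990, Section 3.1), so they form a space of dimension $qd$. Since $I$ was arbitrary, Lemma 3 gives $\Phi_s\equiv0$ for each $s$. Thus $\Phi^a=0$ for $v\in U$, and stable intervals have a dense union. ∎

**Lemma 5.** *Let $F$ and $\tilde F$ satisfy Assumption 3, with $\boldsymbol\mu$ and $\tilde{\boldsymbol\mu}$ parallel. If $\partial(\Omega,\tilde\Omega)/\partial(m,\ell)\equiv0$, then $\tilde\Omega=\lambda\Omega+\phi(k)$ for a constant $\lambda>0$ and a function $\phi$. If $\phi$ is constant, then $F$ and $\tilde F$ are similar.*

*Proof.* We first note that

$$
(M,L)\to(0,0)\quad\text{as }\Omega\to-\infty\text{ with }k\text{ and }V\text{ fixed.}\tag{4}
$$

Indeed, $(M,L)$ maximizes $e^\Omega F-M-e^VL$, and the maximum is nonnegative. Concavity gives $F\le C(1+M+e^VL)$ for some constant $C$. Hence $M+e^VL\le Ce^\Omega(1+M+e^VL)$, which implies (4).

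Parallel $\boldsymbol\mu$ means that $\tilde f_m=af_m$ and $\tilde f_\ell=bf_\ell$ for constants $a,b>0$. Then $\tilde\Omega=\Omega+f-\tilde f-\ln a$, and the Jacobian condition reads

$$
(1-b)\,\Omega_mf_\ell=(1-a)\,\Omega_\ell f_m.\tag{5}
$$

*Case $a=b=1$.* Here $f-\tilde f$ depends only on $k$, and the claims hold with $\lambda=1$.

*Case $a=b\ne1$.* Equation (5) says that $F_{MM}F_L=F_{ML}F_M$, that is, $V_m=0$. The Jacobian of $(\Omega,V)$ is nonzero, so $V_\ell\ne0$. Then $(k,V)$ determines $L$, which contradicts (4).

*Case $a\ne b$.* Equality of the mixed partial derivatives of $\tilde f$ gives $f_{m\ell}=0$, so $\Omega_\ell=-f_\ell$. Now (5) becomes $(1-b)\Omega_m=(a-1)f_m$. Since $\Omega_m,f_m>0$ and $a\ne b$, we get $\Omega_m=\kappa f_m$ with $\kappa:=(a-1)/(1-b)>0$.

For $y:=1/f_m$, this equation is $y_m+y=1+\kappa$. Its positive solutions give $f_m=\beta M/(M+c(k))$, where $\beta:=1/(1+\kappa)$ and $c(k)\ge0$. Thus $F=(M+c(k))^\beta R(K,L)$, with $R$ increasing in $L$. If $c(k)>0$, then $F_M=e^{-\Omega}$ stays bounded as $(M,L)\to(0,0)$, contrary to (4).

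So $f_m=\beta$ and $\tilde f_m=\tilde\beta:=a\beta$. Moreover, $(1-\tilde\beta)/(1-\beta)=(1+\kappa-a)/\kappa=b$. It follows that, for some $Q(K,L)$ and $\phi_0(k)$,

$$
f=\beta m+(1-\beta)\ln Q,\qquad \tilde f=\tilde\beta m+(1-\tilde\beta)\big(\ln Q+\phi_0(k)\big).
$$

Then $\tilde\Omega=b\,\Omega-(1-\tilde\beta)\phi_0(k)+\text{const}$. The technologies are twins when $\phi_0$ is constant. ∎

### A.3 Proof of Proposition 2

We split the relation $\sum_jc_jG^j=0$ three times, and then show that types which stay together are equivalent.

*Step 1. Cost shares.* Stack $\boldsymbol x:=(\boldsymbol x_t)_t$, $\boldsymbol u:=(\boldsymbol u_t)_t$ and $\boldsymbol\mu^j:=(\boldsymbol\mu_t^j)_t$. Under $G^j$, the inputs have density $p^j$, and $\boldsymbol u-\boldsymbol\mu^j(\boldsymbol x)$ is independent of them. The $\boldsymbol\mu^j$ are analytic. By Lemma 2 with weights $c_jp^j$, the relation holds within each class $S$ of types with parallel $\boldsymbol\mu^j$.

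Fix $S$ and a member $j_0$. For $j\in S$, let $\nu^j$ be the distribution of $\boldsymbol u-\boldsymbol\mu^{j_0}(\boldsymbol x)$, which is independent of $\boldsymbol x$. For any Borel set $E$, put $c_j':=c_j\nu^j(E)$. Then

$$
\sum_{j\in S}c_j'\,p^j\equiv0.\tag{6}
$$

Steps 2 and 3 split (6) along a partition of $S$ that does not depend on $E$. It then follows that $\sum_j c_jG^j=0$ within each part.

*Step 2. Productivity indices.* Write $\xi:=(\boldsymbol x_1,\dots,\boldsymbol x_{T-1})$ and $\boldsymbol x_T=(k,m,\ell)$, and drop the subscript $T$ on $\Omega^j$ and $V^j$. By (1),

$$
\eta_T=\Omega^j(\boldsymbol x_T)-H^j(\xi),\qquad H^j(\xi):=h_T^j\big(\Omega_{T-1}^j(\boldsymbol x_{T-1})+\text{const}\big)+\text{const}.
$$

Each $H^j$ is analytic and nonconstant. Within $S$, every $V^j$ is parallel to $V:=V^{j_0}$.

Put two types of $S$ in the same group if $\partial(\Omega^j,\Omega^{j'})/\partial(m,\ell)\equiv0$. By Lemma 5, this defines a partition into groups $A_a$. Choosing a representative $\Omega^a$ in each, we have

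$$
\Omega^j=\lambda_j\Omega^a+\phi_j(k),\qquad \lambda_j>0,\quad j\in A_a .
$$

Define the analytic functions $\Lambda^j(\xi,k):=(H^j(\xi)-\phi_j(k))/\lambda_j$, so that $\eta_T/\lambda_j=\Omega^a-\Lambda^j$.

By analyticity, for almost every $k$ no Jacobian $\partial(\Omega^a,\Omega^b)/\partial(m,\ell)$ with $a\ne b$ vanishes identically in $(m,\ell)$. Fix such a $k$, and change coordinates from $(m,\ell)$ to $(v,z):=(V,\Omega^{j_0})$. Write $\Omega^a=\omega^a(v,z)$. Each map $(m,\ell)\mapsto(\Omega^a,V)$ is an analytic diffeomorphism with negative Jacobian, so the $\omega^a$ satisfy the conditions of Lemma 4.

By Assumption 2, the density of $(\xi,k,v,z)$ for a type $j\in A_a$ is

$$
w^j(\xi,k)\,\gamma^j(v)\,g^j\big(\omega^a(v,z)-\Lambda^j(\xi,k)\big)\,\partial_z\omega^a(v,z).
$$

Here $w^j$, $\gamma^j$ and $g^j$ are the continuous densities of $(\xi,k)$, $V$ and $\eta_T/\lambda_j$. So (6) has the form (2), and Lemma 4 gives, for each $a$ and almost every $k$,

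$$
\sum_{j\in A_a}c_j'\,w^j(\xi,k)\,\gamma^j(v)\,g^j\big(y-\Lambda^j(\xi,k)\big)=0\quad\text{for all }\xi,v,y.\tag{7}
$$

*Step 3. Capital and productivity dynamics.* Apply Lemma 2 to (7), with covariates $(\xi,k,v)$. The relation holds within each set of types in $A_a$ whose $\Lambda^j$ are parallel. Changing variables back, (6) holds within each such set.

*Step 4. Equivalence.* Let $j$ and $j'$ lie in one such set, and put $\lambda:=\lambda_{j'}/\lambda_j$. Since $\xi$ and $k$ vary freely, parallel $\Lambda^j$ and $\Lambda^{j'}$ give

$$
\Omega_T^{j'}=\lambda\Omega_T^j+\text{const},\qquad H^{j'}=\lambda H^j+\text{const}.\tag{8}
$$

By the first equation and Lemma 5, $F_T^j$ and $F_T^{j'}$ are similar.

The gradient of $H^j$ is nonzero on a dense set. Differentiating the second equation shows that $\nabla\Omega_{T-1}^j$ and $\nabla\Omega_{T-1}^{j'}$ are linearly dependent on that set, and hence everywhere. Their $(m,\ell)$ minor vanishes, so Lemma 5 gives $\Omega_{T-1}^{j'}=\lambda'\Omega_{T-1}^j+\phi(k)$. Their $(k,m)$ minor then gives $\phi'(k)\,\partial_m\Omega_{T-1}^j=0$, so $\phi$ is constant. Thus $F_{T-1}^j$ and $F_{T-1}^{j'}$ are similar.

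The second equation of (8) now says that $h_T^{j'}\circ a_{T-1}$ and $a_T\circ h_T^j$ are parallel. So $j$ and $j'$ are equivalent, and their $\boldsymbol\mu_t$ are parallel in every period. Each set in the proposition is therefore a union of parts from Step 3. Summing over these parts completes the proof. ∎

### A.4 Proof of Proposition 3

Pool the types of the true structure and of a rival that generates the same data. Apply Proposition 2 to $\sum_j\pi^jG^j-\sum_i\tilde\pi^i\tilde G^i=0$. In every equivalence class $C$,

$$
\sum_{j\in C}\pi^jG^j=\sum_{i\in C}\tilde\pi^i\tilde G^i.
$$

This proves (a). Part (b) follows, because a technology without a constant materials elasticity is similar only to its own multiples.

In (c), the true types occupy $J$ different classes, and each of these must contain a rival type. A rival with at most $J$ types has exactly one in each. After relabeling, $\tilde\pi^j=\pi^j$ and $\tilde G^j=G^j$, and Proposition 1 applies. ∎

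### A.5 Proof of Proposition 4

**(a)** We use the following extension of the theorem of Kruskal (1977), due to Sidiropoulos and Bro (2000, Theorem 3). Its use for mixtures follows Allman et al. (2009).

> Consider $\sum_{j=1}^na_1^j\otimes\cdots\otimes a_N^j$, with $N\ge3$ and nonzero vectors $a_s^j$. Let $\kappa_s$ be the largest number such that any $\kappa_s$ of $a_s^1,\dots,a_s^n$ are linearly independent. If $\sum_s\kappa_s\ge2n+N-1$, this is the only representation with at most $n$ terms, up to order and scaling.

We apply it in the finite-dimensional spaces spanned by the measures involved.

Pool the true and rival types. Put two in the same group if their $\boldsymbol\mu_t$ are parallel for every $t$ and their $F_T$ are similar. By the last sentence of Proposition 2, the two structures have the same weighted sum of distributions in each group. A group contains $n\le J^*$ true types, and any two of them are twins.

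Suppose that $n\ge2$, so that $T\ge2n-1\ge3$. Fix a true type $j_0$ in the group and put $\boldsymbol r_t^*:=\boldsymbol u_t-\boldsymbol\mu_t^{j_0}(\boldsymbol x_t)$. For every type in the group, the $T$ blocks

$$
(\boldsymbol x,\boldsymbol r_1^*),\ \boldsymbol r_2^*,\ \dots,\ \boldsymbol r_T^*
$$

are independent. For a true type $j$, the exponential of the first component of $\boldsymbol r_t^*$ has mean $\beta^{j_0}/\beta^j$. These means are distinct, so $\kappa_s\ge2$ for every block. Since $2T\ge2n+T-1$, the theorem applies.

The rival therefore has at least $n$ types in the group. If it has exactly $n$, they have the true weights and distributions. Both statements are immediate when $n=1$. The rival has at most $J$ types in all, so it has exactly $n$ in each group. Proposition 1 completes the argument.

**(b)** Set $P_{Y,t}=P_{M,t}=1$. For $s\in[0,1]$, let

$$
\beta_s:=\frac1{2+s},\qquad F^s:=C_s\,M^{\beta_s}(KL)^{(1-\beta_s)/2}.
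$$

This technology satisfies Assumptions 3 and 5, and $\exp(\boldsymbol\mu^s)=(2+s,\ (1+s)/2)$.

Let $\nu_0$ and $\nu_1$ be nondegenerate bivariate normal distributions under which $\exp(\boldsymbol u)$ has means $(2,1/2)$ and $(3,1)$, respectively. Under $\nu_s:=(1-s)\nu_0+s\nu_1$, the mean of $\exp(\boldsymbol u)$ is $\exp(\boldsymbol\mu^s)$.

Give all types the same input process, made up of three independent sequences. The first two, $k_t$ and $m_t-\ell_t$, are i.i.d. standard normal. The third, $z_t:=m_t-(k_t+\ell_t)/2$, is a stationary mean-zero Gaussian autoregression with coefficient $1/2$. For type $s$, draw the $\boldsymbol u_t$ i.i.d. from $\nu_s$, independently of the inputs, and set

$$
\omega_t:=(1-\beta_s)z_t,\qquad v_t:=m_t-\ell_t,\qquad(\epsilon_t,\zeta_t):=\boldsymbol u_t-E^s[\boldsymbol u_t].
$$

Assumption 2 and the first line of (1) hold. Since $\Omega=(1-\beta_s)z-\ln(C_s\beta_s)$ and $V=m-\ell+\text{const}$, the other two lines hold for suitable $C_s$ and $\psi^s+\ln P_L$. In any finite mixture of these types, $P_L$ can then be chosen to satisfy Assumption 4.

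The distribution $G^s$ is the product of the common input distribution and $\nu_s^{\otimes T}$. It is a polynomial in $s$ of degree at most $T\le2J-2$. With $s_i:=i/(2J-1)$, its finite difference of order $2J-1$ vanishes:

$$
\sum_{i=0}^{2J-1}(-1)^i\binom{2J-1}{i}G^{s_i}=0 .
$$

The even $i$ and the odd $i$, with weights $2^{2-2J}\binom{2J-1}{i}$, give the two structures. ∎

### A.6 Proof of Proposition 5

**(a)** The hypothesis says that the true $\boldsymbol\mu_t^j$ are pairwise separated for each $t$. Pool the true types with those of a rival that has at most $J$ types and generates the same data.

For each pair of pooled types, the difference of their $\boldsymbol\mu_t$ has at most countably many level sets of positive measure. These sets and the remainder partition $\mathbb R^3$. Take the common refinement over all pairs and discard the null cells. On each of the countably many remaining cells, any two of the $\boldsymbol\mu_t$ are parallel or separated.

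Apply Lemma 2 on a product $O_1\times\cdots\times O_T$ of such cells. The true types fall in different classes. Each of these classes contains a rival type, because $p^j>0$. So the rival has $J$ types, and there is a bijection $\sigma$ such that $\pi^jG^j=\tilde\pi^{\sigma(j)}\tilde G^{\sigma(j)}$ for inputs in this product.

For each $t$, the type $\sigma^{-1}(i)$ is the only true type whose $\boldsymbol\mu_t$ is parallel to $\tilde{\boldsymbol\mu}_t^i$ on $O_t$. Hence any single factor $O_t$ determines $\sigma$. Since $T\ge2$, any two products share a factor with a common third one, so $\sigma$ is the same on all of them. Proposition 1 now applies.

**(b)** Take a type that satisfies Assumptions 2 and 3, with a time-invariant Cobb-Douglas technology $F$ and $\psi_t=0$. Let $\chi_1,\dots,\chi_{T+1}$ be nonzero smooth functions of $k$ with disjoint compact supports. For $\boldsymbol b\in\{0,1\}^{T+1}$, define a type with technology

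$$
F^{\boldsymbol b}:=F\exp\Big(\sum_ib_i\chi_i(k)\Big),
$$

keeping the distribution of capital and of all shocks unchanged. These technologies have the same materials elasticity and no two are proportional, so they are pairwise dissimilar.

Let $\boldsymbol b$ be uniform on the vectors with an even sum in one structure, and on those with an odd sum in the other. Given the capital path and the shocks, the data depend on at most $T$ coordinates of $\boldsymbol b$, namely those whose supports the path visits. In both structures, any $T$ coordinates are uniform on $\{0,1\}^T$. The two structures therefore generate the same data. ∎
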